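\documentclass[reqno,centertags,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Benjamin-Ono type equations beyond uniform continuity]{Well-posedness for Benjamin-Ono type equations beyond the threshold of uniform continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

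\begin{document}

\begin{abstract}
For $1<\alpha<2$ and real valued data, the Cauchy problem
\begin{align*}
u_t-|D|^{\alpha}u_x+uu_x&=0\quad\text{in }(-T,T)\times\R\\
u(0)&=u_0
\end{align*}
is shown to be locally well-posed in $H^s(\R)$ for
$$s\geq-\tfrac34(\alpha-1)-c(\alpha-1)(2-\alpha),$$
where $c>0$ is an absolute constant. No low frequency condition is imposed. In the part of this range below $-\frac34(\alpha-1)$ the flow map is not uniformly continuous, even on data without low frequencies.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns real valued solutions of
\begin{equation}\label{eq:bo}
\begin{split}
u_t-|D|^{\alpha}u_x+uu_x&=0\quad\text{in }(-T,T)\times\R\\
u(0)&=u_0
\end{split}
\end{equation}
with $1<\alpha<2$, and the role of the exponent
$$s_*=-\tfrac34(\alpha-1).$$

Herr \cite{H05,H07} solved \eqref{eq:bo} by contraction in $H^s\cap\dot H^{-\omega}$ for $s>s_*$ and $\omega=\frac1\alpha-\frac12$, and conjectured in \cite{H05} that $s_*$ is optimal. A contraction argument needs some low frequency condition, by Molinet, Saut and Tzvetkov \cite{MST}. Without such a condition, well-posedness was obtained by Guo \cite{Guo} for $s>2-\alpha$, by Herr, Ionescu, Kenig and Koch \cite{HIKK} in $L^2$, and by Ai and Liu \cite{AL} for $s>s_*$. The last result is the best one in the literature.

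At the two endpoints of the family one can go below $s_*$. The Korteweg-de Vries equation is well-posed in $H^{-1}$ \cite{KV}, although uniform continuity fails below $-\frac34$ \cite{CCT}. The Benjamin-Ono equation is well-posed for $s>-\frac12$ \cite{KLV}. These proofs rest on complete integrability, and no such structure is known for $1<\alpha<2$. The situation is similar for non-integrable cubic Schr\"odinger equations below $L^2$, for which \cite{IMT} provides a priori bounds and leaves well-posedness open.

We show that $s_*$ is optimal for uniform continuity, but not for well-posedness. Thus \eqref{eq:bo} has a continuous flow in a range that no contraction argument can reach. The gain over $s_*$ is small and the result is local in time. We do not determine the true threshold.

The mechanism is as follows. A wave packet at frequency $k$ interacts with its own mean flow and second harmonic. Its envelope then solves a cubic Schr\"odinger equation, as in \cite{S,CCT} for $\alpha=2$, with coefficient $\beta k^{1-\alpha}$, where
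$$\beta=\frac1{1+\alpha}-\frac1{2^{1+\alpha}-2}.$$
For a packet of unit size in $H^s$, the normalized envelope has $L^2$ norm $K\sim k^{s_*-s}$. Below $s_*$ this is large, and Gronwall's inequality loses $\exp(K^C)$. However, $\beta>0$ for $\alpha>1$, so the envelope equation is defocusing, and it is integrable even if \eqref{eq:bo} is not. We prove that its flow loses only $K^C$, and that every other interaction gains a power of $k$.

Several ingredients are borrowed. Freezing the low frequencies of the data and gauging in frequency windows come from \cite{HIKK}, following Tao \cite{T}. Our modulation weights are a perturbation of those in \cite{H05}. The expansion in squared eigenfunctions goes back to Kaup \cite{K}, and Step 2 in Section \ref{sect:nls} is modeled on the estimates of Carleman and Beurling for subharmonic functions with disjoint supports.

\section{Notation and Definition of the Spaces}
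Let $D=-i\partial_x$, $D_t=-i\partial_t$, $p(\xi)=\xi|\xi|^\alpha$, $\cL=D_t-p(D)$ and $W(t)=e^{itp(D)}$. Then \eqref{eq:bo} reads $\cL u=-\frac12D(u^2)$. Let $I=[0,1]$, fix a real $\psi\in C_0^\infty(\R)$ with $\psi=1$ on $[-1,1]$, and set
$$\cD F=i\psi(t)\int_0^tW(t-t')F(t')\,dt'.$$
Lebesgue norms of functions of $(t,x)$ are space-time norms. We call $\sigma=\tau-p(\xi)$ the modulation.

Let $C_1\geq1$ be the absolute constant of Lemma \ref{lem:forced}. With a small absolute constant $c>0$ put
\begin{gather*}
\eps=c(\alpha-1)(2-\alpha),\quad s_0=s_*-\eps,\quad b=\tfrac12+\eps,\quad\delta=3(C_1+1)\eps,\\
\kappa=\tfrac{2-\alpha}4,\quad\alpha\theta=1-\tfrac\alpha2-\tfrac\kappa2(\alpha-1),\quad b_0=\tfrac12+\theta-7\delta .
\end{gather*}
Then $\theta>0$, $\frac12<b_0<b+\theta<1$ and $\theta+\kappa<1$. For a frequency $N\geq1$ we write
$$\rho=N^{(1-\alpha)/2},\qquad\text{so that }N^{s_*}=\rho^{3/2}.$$
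When a frequency $k$ is under discussion and no $N$ is specified, $N=k$. Implicit constants depend only on $\alpha$. The notation $A\lessapprox B$ means $A\lesssim N^{C\eps}B$ with an absolute $C$. The exponent $\gamma$ may decrease from line to line, but stays above an absolute multiple of $(\alpha-1)(2-\alpha)$. We choose $c$ so that $N^{-\gamma}$ absorbs all factors $N^{C\eps}$.

Fix even functions $\chi,\chi_1,\chi_2\in C_0^\infty$, supported in $[-1,1]$, $[-3,3]$, $[-4,4]$ respectively, with $\sum_{k\in\mathbb Z}\chi(\xi-k)=1$, $\chi_1=1$ on $[-2,2]$ and $\chi_2=1$ on $[-3,3]$. Let $P_k=\chi(D-k)$. For fixed $k$, we also write $\chi_j$ for the operator $\chi_j(D-k)$. Let $k_0\geq100$ be a large integer depending on $\alpha$, and put $R=k_0+10$ and $P_{lo}=\sum_{|k|<k_0}P_k$.

By \cite{HIKK}, real data in $H^\infty$ have unique global solutions in $C(\R,H^\infty)$. They depend continuously on the data in $H^\infty$ by the classical local theory. We call these solutions smooth. For a smooth solution with $\|u_0\|_{H^{s_0}}\leq\eta\ll1$, and for $|k|\geq k_0$, let
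\begin{gather*}
\phi=1_{[-1,1]}(D)u_0,\quad v=u-\phi,\quad\Psi(x)=\int_0^x\phi,\\
a_k=k/p'(k),\quad e_k=e^{ia_k\Psi},\quad A_k=\chi_2\,\bar e_k\,\chi_1 .
\end{gather*}

\begin{definition}
Put $\|y\|_{X^a}=\|\lb\sigma\rb^a\hat y\|_{L^2}$ and
\begin{gather*}
\|y\|_{X^a_k}=|k|^{s_*}\big\|\lb\sigma\rb^a\lb\sigma/|k|^{1+\alpha}\rb^\theta\hat y\big\|_{L^2},\qquad
\|z\|_Z=\big\||D|^{-\theta-\kappa}z\big\|_{X^{b_0}},\\
\|y\|_{Y_k}^2=|k|^{2s_*-2\delta}\|y\|_{X^{2/5}}^2+|k|^{-6\delta}\|y\|_{X_k^b}^2 .
\end{gather*}
Elements of $Z$ have frequencies in $[-k_0,k_0]$, and elements of $Y_k$ in $[k-4,k+4]$. We define
$$\|v\|^2=\inf\Big(\|z\|_Z^2+\sum_{k\geq k_0}\|y_k\|_{Y_k}^2\Big),$$
where the infimum is over all $z,y_k$ on $\R^2$ with $z=P_{lo}v$ and $y_k=A_kv$ for $t\in I$.
\end{definition}

\section{Main Results}
\begin{theorem}\label{thm:local}
Let $1<\alpha<2$ and $s_0\leq s\leq s_*$. For every $r>0$ there is $T>0$ such that the map $u_0\mapsto u$, defined on smooth real data, extends uniquely to a continuous map
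$$\{u_0\in H^s(\R)\text{ real}:\|u_0\|_{H^{s_0}}<r\}\to C\big([-T,T],H^s(\R)\big).$$
\end{theorem}

\begin{remark}
As in \cite{KV,KLV}, solutions are the unique limits of smooth solutions. By the equation, $\partial_x(u^2)$ converges in distributions along any approximating sequence. Together with \cite{AL}, the theorem gives local well-posedness for all $s\geq s_0$.
\end{remark}

\begin{theorem}\label{thm:nonuniform}
Let $1<\alpha<2$, $s_0\leq s<s_*$ and $r,T>0$. The map $u_0\mapsto u$ is not uniformly continuous from
$$\{u_0\in H^\infty\text{ real}:\|u_0\|_{H^s}<r,\ \hat u_0=0\text{ on }[-1,1]\}\subset H^s$$
to $C([0,T],H^s)$. In particular, it is not uniformly continuous on any ball about the origin in $H^s\cap\dot H^{-\omega}$.
\end{theorem}

Both theorems rely on the following bilinear estimate, in which the one term without a gain is computed explicitly. On $I$ we write $V_\xi=\sum_{j\geq k_0,\,|j-\xi|\leq R}P_jv$.

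\begin{theorem}\label{thm:bil}
Let $u$ be a smooth solution with $\|u_0\|_{H^{s_0}}\leq\eta$ and $\|v\|\leq1$. Then $P_{lo}v|_I$ has an extension $z^\sharp$ with $\|z^\sharp\|_Z\lesssim\eta+\|v\|^2$. For $k\geq k_0$ we have on $I$
\begin{equation}\label{eq:structure}
A_kv=W(t)A_kv(0)+\beta k^{1-\alpha}\cD\big(1_IA_k(|V_k|^2V_k)\big)+f_k,
\end{equation}
where $f_k\in Y_k$ and
\begin{equation}\label{eq:fk}
k^{-3\delta}\|f_k\|_{X^b_k}+k^{s_*+\gamma}\big(\|f_k\|_{X^{2/5}}+\|f_k\|_{L^\infty_tL^2_x}\big)\leq c_k
\end{equation}
with $\|(c_k)\|_{l^2}\lesssim(\eta+\|v\|)\|v\|$.

If $u'$ is a second such solution with the same $\phi$, then $\|z^\sharp-z'^\sharp\|_Z$, and the $l^2$ norm in \eqref{eq:fk} for $f_k-f_k'$, are bounded by a constant times
$$\|u_0-u_0'\|_{H^{s_0}}+(\eta+\|v\|+\|v'\|)\|v-v'\|.$$
\end{theorem}

\section{Preparatory Lemmata}
We first list standard facts. Let $y$ have frequencies in an interval of bounded length at distance $\sim N$ from the origin. The Strichartz and local smoothing estimates \cite{KPV}, transference \cite{G}, and interpolation between $L^6$ and $L^2$ give
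\begin{equation}\label{eq:lin}
\begin{gathered}
\|y\|_{L^\infty_tL^2_x}+\|y\|_{L^\infty}+N^{\alpha/2}\|y\|_{L^\infty_xL^2_t}+\rho^{-1/3}\|y\|_{L^6}\lesssim\|y\|_{X^b},\\
\|y\|_{L^4}\lesssim\rho^{1/4}\|y\|_{X^{2/5}}.
\end{gathered}
\end{equation}
In particular, restricting $y\in X^b$ to modulations $\gtrsim\Lambda$ gains $\Lambda^{-1/10}$ in $L^4$. By the bilinear Strichartz estimate \cite[Lemma 4.2]{H05}, the part of $yy'$ or $y\bar y'$ in which the input frequencies satisfy $||\xi_1|^\alpha-|\xi_2|^\alpha|\geq d$ obeys
\begin{equation}\label{eq:bilstr}
\|\cdot\|_{L^2}\lesssim d^{-1/2}\|y\|_{X^b}\|y'\|_{X^b}.
\end{equation}
For $\frac12<a\leq1$ we have $\|\cD F\|_{X^a}\lesssim\|F\|_{X^{a-1}}$, see \cite{G}. Taking $a=b$ and $a=b+\theta$ yields $\|\cD F\|_{X^b_k}\lesssim\|F\|_{X^{b-1}_k}$. Finally, splitting at $|\sigma|=k^{1+\alpha}$ gives
\begin{equation}\label{eq:split}
\|F\|_{X_k^{b-1}}\lessapprox\rho^{3/2}\big(\|F\|_{X^{-b}}+\rho k^{-1}\|F\|_{L^2}\big).
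\end{equation}

For dyadic $\lambda\lesssim1$ and $L\geq1$, let $\Pi_{\lambda,L}$ be the projection to $|\xi|\sim\lambda$, $\lb\tau\rb\sim L$. Put $M=(L/\lambda)^{1/\alpha}$ and $\varpi=\lambda^{-\theta-\kappa}L^{1/2+\theta}$. The weight of $Z$ on this block is $\varpi L^{-7\delta}$, and
\begin{equation}\label{eq:varpi}
\varpi=\lambda^{1/2}M\big(M^{(1-\alpha)/2}/\lambda\big)^\kappa,\qquad L^{1/4}M^{1-\alpha/2+\kappa}\lesssim\varpi\lesssim\lambda^{1/4}M.
\end{equation}

\begin{lemma}\label{lem:gamma}
Let $y,y'$ have unit $X^b$ norm and frequencies in $|\xi-N|\lesssim1$, with $N$ large. Then $\|\Pi_{\lambda,L}(y\bar y')\|_{L^2}\lesssim\Gamma$, where $\Gamma$ and upper bounds for two related quantities are as follows.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
&\Gamma&N\Gamma/\varpi&\rho^{-3}\varpi M^{-\alpha}\Gamma\\\hline
M\ll N&M^{\alpha/2}N^{-\alpha}&(\frac MN)^{\alpha-1}M^{-\kappa}L^{-1/4}&\lambda^{1/4}(\frac MN)^{1-\alpha/2}N^{-1/2}\\
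M\gg N&M^{-\alpha/2}&\frac NM M^{-\kappa}L^{-1/4}&\lambda^{1/4}M^{-1/2}\\
M\sim N&\lambda^{1/2}\min(1,\frac\rho\lambda)&\min(\frac\lambda\rho,\frac\rho\lambda)^\kappa&\min(\frac\lambda\rho,\frac\rho\lambda)^\kappa
\end{array}$$
The last value of $\Gamma$ bounds the whole part of $y\bar y'$ at $|\xi|\sim\lambda$.
\end{lemma}
\begin{proof}
Bernstein's inequality in $x$ gives the bound $\lambda^{1/2}$, and \eqref{eq:bilstr} gives $\rho\lambda^{-1/2}$. This proves the last row.

At output frequency $\lambda$ we have $|p(\xi_1)-p(\xi_2)|\sim\lambda N^\alpha$. If $M\gg N$, one factor has $\lb\sigma\rb\gtrsim L$. Put it in $L^2$ and the other in $L^\infty_tL^2_x$. Bernstein's inequality in $x$ then gives $\lambda^{1/2}L^{-1/2}=M^{-\alpha/2}$.

If $M\ll N$, one factor has $\lb\sigma\rb\gtrsim\lambda N^\alpha$. Put it in $L^2$ and the other in $L^\infty_xL^2_t$. Bernstein's inequality in $t$ gives $L^{1/2}(\lambda N^\alpha)^{-1/2}N^{-\alpha/2}=M^{\alpha/2}N^{-\alpha}$.

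The other two columns follow from \eqref{eq:varpi}.
\end{proof}

We call $(\lambda,L)$ \emph{critical} if $M\sim N$ and $\rho^{21/20}\leq\lambda\leq\rho^{19/20}$. In that case $L\gtrsim N$. The sums of the last two columns over the noncritical pairs are $O(N^{-\gamma})$. For the first of them this remains true with an extra factor $L^{7\delta}$.

Next we treat the gauge. A time independent operator $E$ is \emph{small} if
$$|Ef|\leq\Xi*|f|\ \text{ with }\|\Xi\|_{L^1}\lesssim\eta\rho^2,\qquad\|Ef\|_{L^2}\lesssim\eta\rho^2\|f\|_{L^\infty_xL^2_t}.$$
For $m\in C_0^\infty$ and $|a|\lesssim\rho^2$, the commutator $[m(D-k),e^{ia\Psi}]$ is small. Indeed, its kernel is bounded by $|a\check m(x-x')||\Psi(x)-\Psi(x')|$, and $\|\Psi-\Psi(\cdot-r)\|_{L^2\cap L^\infty}\lesssim\eta|r|$. Smallness is preserved by composition with such multipliers and gauges, and by Neumann series. Hence
$$T_k=\big(1+\chi_2e_k[\chi_2,\bar e_k]\big)^{-1}\chi_2e_k$$
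is well defined and satisfies
\begin{equation}\label{eq:inverse}
P_kT_kA_k=P_k,\qquad P_kT_k=e_kP_k+\text{small}.
\end{equation}
A \emph{$k$-wave with profile $y$} is a function $f=e_km(D-k)y+Ey$. Here $y$ has frequencies in $[k-4,k+4]$, $m$ lies in a fixed bounded subset of $C_0^\infty([-3,3])$, and $E$ is small. Multipliers in $\tau$ act on a wave by acting on its profile. The part of $f$ with $|\tau-p(k)|\geq\Lambda\gg|k|^\alpha$ therefore has a profile with modulations $\gtrsim\Lambda$.

\begin{lemma}\label{lem:waves}
Let $f,f'$ be a $j$-wave and a $j'$-wave whose profiles $y,y'$ have unit $X^b$ norm, and let $N=\max(|j|,|j'|)$.

\textup{(a)} The bounds \eqref{eq:lin} hold with $f$ on the left. If $d=||j|-|j'||\geq10$, then $\|ff'\|_{L^2}\lesssim(dN^{\alpha-1})^{-1/2}$.

\textup{(b)} If $|j-k|\leq R$, then $\bar e_kf=Y+Ey$, where $E$ is small, $Y$ has frequencies in $[j-4,j+4]$, and $\|Y\|_{X^b}\lesssim1$. If also $|j'-k|\leq R$, then $f\bar f'=Y\bar Y'+r$ with
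$$\|r\|_{L^2}\lesssim\rho^2N^{-\alpha/2},\qquad\|r\|_{L^2_xL^1_t}\lesssim\rho^2N^{-\alpha}.$$
\end{lemma}
\begin{proof}
The function $|f|$ is dominated by an average of translates of $|y|$, so (a) follows from \eqref{eq:lin} and \eqref{eq:bilstr}.

For (b) take $Y=\chi_2(D-j)e^{i(a_j-a_k)\Psi}m(D-j)y$. Since $|a_j-a_k|\lesssim N^{-\alpha}$, the commutator of this operator with $p(D)$ is bounded on $L^2$. The operator is thus bounded on $X^0$ and $X^1$, and hence on $X^b$. The bounds on $r$ follow from $\|Ey\|_{L^2}\lesssim\rho^2N^{-\alpha/2}$ and \eqref{eq:lin}.
\end{proof}

\section{Stability for the defocusing Schr\"odinger equation}\label{sect:nls}
The notation of this section is local, and all constants are absolute. We consider
\begin{equation}\label{eq:nls}
iq_t+q_{xx}=2|q|^2q.
\end{equation}
This equation is globally well-posed in $L^2$, conserves the $L^2$ norm \cite{Ts}, and preserves the Schwartz class.

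\begin{lemma}\label{lem:linearized}
Let $q$ be a Schwartz solution with $\|q(0)\|_{L^2}\leq1$. Then $L^2$ solutions of $ih_t+h_{xx}=4|q|^2h+2q^2\bar h$ satisfy $\|h(t)\|_{L^2}\leq C\lb t\rb^C\|h(0)\|_{L^2}$.
\end{lemma}
\begin{proof}
\emph{Step 1: Jost solutions.} Equation \eqref{eq:nls} is the compatibility condition of $f_x=Uf$, $f_t=Vf$, where
$$U=\begin{pmatrix}-i\zeta&q\\\bar q&i\zeta\end{pmatrix},\qquad V=\begin{pmatrix}-2i\zeta^2-i|q|^2&2\zeta q+iq_x\\2\zeta\bar q-i\bar q_x&2i\zeta^2+i|q|^2\end{pmatrix}.$$
Direct differentiation shows that $(f_1^2,f_2^2)$ solves the complex linear system satisfied by $(h,\bar h)$. Let $\Phi$ be the fundamental matrix at $(t,x)$, normalized to be the identity at $(0,y)$. It is entire in $\zeta$ and lies in $SU(1,1)$ for real $\zeta$.

For $\im\zeta\geq0$ let $f^\pm$ be the Jost solutions, which decay at $\pm\infty$ if $\im\zeta>0$; see \cite{FT}. They are analytic in $\zeta$ and smooth up to the real axis. We have
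\begin{equation}\label{eq:mono}
\partial_x(|f_1|^2-|f_2|^2)=2\im\zeta\,|f|^2,\qquad|\partial_x\log|f||\leq\im\zeta+|q|.
\end{equation}
We may therefore write $f^-=\mu_-(1,m_-)^T$ and $f^+=\mu_+(m_+,1)^T$, where $|m_\pm|<1$, and $\mu_\pm=1$ at $(0,y)$. The function $m_-$ solves $\partial_xm_-=2i\zeta m_-+\bar q-qm_-^2$, and $m_+$ solves a similar equation. Integrating these equations and \eqref{eq:mono} from infinity gives, for $0<\im\zeta\leq2$,
\begin{equation}\label{eq:m}
1-|m_\pm|\gtrsim\im\zeta,\qquad\|m_\pm\|_{H^1_x}\lesssim\lb\zeta\rb/\im\zeta .
\end{equation}
Moreover,
$$\partial_x\log|\mu_-|=\im\zeta+\re(qm_-),\qquad\partial_t\log|\mu_-|=\re\big(-2i\zeta^2+(2\zeta q+iq_x)m_-\big).$$
Average the second identity in $x$ against a bump function at $y$, and integrate the term with $q_x$ by parts. The result is $O(\lb\zeta\rb)$. The same argument applies to $\mu_+$. Hence, for $0\leq\im\zeta\leq2$,
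\begin{equation}\label{eq:mu}
|\log|\mu_\pm||\lesssim\lb t\rb\lb\zeta\rb+|x-y|.
\end{equation}
By \eqref{eq:mono} and \eqref{eq:m}, we also have
\begin{equation}\label{eq:decay}
\log|\mu_\pm|\leq C\lb t\rb\lb\zeta\rb-|x-y|\qquad\text{if }\im\zeta=1,\ \pm(x-y)\geq0.
\end{equation}

Let $w=1-m_+m_-$, and mark values at $(0,y)$ by a superscript $0$. Constancy of the Wronskian gives $\mu_+\mu_-w=w^0$. We have $\Phi=K_++K_-$, where
$$K_+=f^+(-m_-^0,1)/w^0,\qquad K_-=f^-(1,-m_+^0)/w^0.$$
Thus, for $0<\im\zeta\leq2$,
\begin{equation}\label{eq:prod}
|\mu_+\mu_-|\lesssim1/\im\zeta,\qquad|K_\pm|\lesssim|\mu_\pm|/\im\zeta.
\end{equation}
For real $\zeta$ we have $|\mu_+-\Phi_{22}|=|\Phi_{21}m_+^0|\leq|\Phi_{22}|$ and $\bar\Phi_{22}=\Phi_{11}$. This, and the same argument for $\mu_-$, give
\begin{equation}\label{eq:pos}
|\mu_+|^2\leq2\re(\mu_+\Phi_{11}),\qquad|\mu_-|^2\leq2\re(\mu_-\Phi_{22})\qquad(\zeta\in\R).
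\end{equation}

\emph{Step 2: a dichotomy.} Fix $t,x,y$ and $\zeta_0\in\R$. Suppose that $|\log|\mu_\pm||\leq\Lambda$ for $|\zeta-\zeta_0|\leq1$, $\im\zeta\geq0$, where $\Lambda\geq2$. We claim that, for at least one choice of sign,
\begin{equation}\label{eq:dich}
|\mu_\pm|^2\leq\Lambda^C/\im\zeta\qquad\text{for }|\zeta-\zeta_0|\leq\Lambda^{-C},\ \im\zeta>0.
\end{equation}

Translate $\zeta_0$ to $0$, and extend $h_\pm=\log^+|\mu_\pm|$ evenly in $\im\zeta$. For $r\leq1$ let $\varphi$ be analytic in $|\zeta|<r$ and real on the real axis, with $\re\varphi$ equal to the Poisson integral $\mathcal P_rh_+$. Put $B=(r^2-\zeta^2)^2e^{-2\varphi}$. On the upper semicircle $|r^2-\zeta^2|=2r\im\zeta$, so \eqref{eq:prod} gives $|B\mu_+\Phi_{11}|+|B\mu_+^2|\lesssim r^2$ there. Since $B\geq0$ on $[-r,r]$, inequality \eqref{eq:pos} and Cauchy's theorem yield
$$\int_{-r}^r|\mu_+|^2B\leq2\re\int_{-r}^r\mu_+\Phi_{11}B\lesssim r^3.$$
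Now apply Cauchy's formula to $B\mu_+^2$ on the half disc, and argue in the same way for $\mu_-$. We obtain
\begin{equation}\label{eq:subh}
h_\pm\leq\mathcal P_rh_\pm+\tfrac12\log\frac C{r|\im\zeta|}\qquad(|\zeta|\leq r/2).
\end{equation}

Let $n_\pm(r)$ be the root mean square of $h_\pm$ on $|\zeta|=r$, and $\bar h_\pm$ its mean. By Fourier series, the mean square of $\mathcal P_rh_\pm$ on $|\zeta|=r/2$ is at most $\frac34\bar h_\pm^2+\frac14n_\pm(r)^2$. By \eqref{eq:prod}, one of $h_\pm$ is at most $\log(C/|\im\zeta|)$ on half of the circle $|\zeta|=r$. For that sign $\bar h_\pm\leq2^{-1/2}n_\pm(r)+C\log(2/r)$. Therefore, with $\mathcal E_r=C\log(2/r)\geq1$,
$$n_\pm(r/2)\leq n_\pm(r)+\mathcal E_r\ \text{ for both signs},\qquad n_\pm(r/2)\leq\tfrac45n_\pm(r)+\mathcal E_r\ \text{ for one sign}.$$
As long as both $n_\pm(r)\geq100\,\mathcal E_r$, halving $r$ multiplies the product $n_+n_-$ by at most $\frac9{10}$. This product is at most $\Lambda^2$ when $r=1$. So for some $r\geq\Lambda^{-C}$, one of $n_\pm(r)$ is less than $100\,\mathcal E_r\lesssim\log\Lambda$. Now \eqref{eq:subh} gives \eqref{eq:dich}.

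\emph{Step 3: kernel bounds.} Let $\sigma_1,\sigma_3$ be the Pauli matrices. Extend $K_\pm$ to the lower half plane by $K_\pm(\bar\zeta)=\sigma_1\overline{K_\pm(\zeta)}\sigma_1$, a symmetry that $\Phi$ also has. Put
$$\cA_\pm=K_\pm\otimes K_\pm,\qquad\cA_0=K_+\otimes K_-+K_-\otimes K_+.$$
Let $[\cA]=\cA(\zeta+i0)-\cA(\zeta-i0)$. Since $\Phi\otimes\Phi$ is entire,
\begin{equation}\label{eq:jump}
[\cA_+]=-[\cA_-]-[\cA_0].
\end{equation}
Let $\cA^\flat$ be the $2\times2$ submatrix with indices $11$ and $22$. The columns of $\cA_+^\flat$ solve the linearized system in $(t,x)$. For $\im\zeta>0$,
\begin{equation}\label{eq:neutral}
\cA_0^\flat=-2\,\frac{(m_+,m_-)^T}{w}\,\frac{(m_-^0,m_+^0)}{w^0}.
\end{equation}
For $n\in\R$ define
$$\cG_n(t,x,y)=-\pi^{-3/2}\int_\R e^{-(\zeta-n)^2}[\cA_+]^\flat\,d\zeta\;\sigma_3 .$$
We claim that $\cG_0(t)$ maps $H^{-1}$ to $H^1$ with norm at most $C\lb t\rb^C$.

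We have $\partial_xK_\pm=U(t,x)K_\pm$ and $\partial_yK_\pm=-K_\pm U(0,y)$. So for $i,j\leq1$ the kernel $\partial_x^i\partial_y^j\cG_0$ is a sum of entries of
$$\mathcal I=\int e^{-\zeta^2}\zeta^l[\cA_+]\,d\zeta,\qquad l\leq2,$$
multiplied by factors bounded by $C(1+|q(t,x)|)(1+|q(0,y)|)$. Kernels of size $(1+|q(t,x)|)\lb x-y\rb^{-2}(1+|q(0,y)|)$ define bounded operators on $L^2$. Let $\Lambda_0=C\lb t\rb^2$ with $C$ large. There are three regions.

If $x-y>\Lambda_0$, move the contours to $\im\zeta=\pm1$. Then \eqref{eq:decay} gives $|\mathcal I|\lesssim e^{-|x-y|}$.

If $x-y<-\Lambda_0$, first use \eqref{eq:jump} and then move the contours. The part with $\cA_-$ is estimated as before. By \eqref{eq:m} and \eqref{eq:neutral}, the part with $\partial_x^i\partial_y^j\cA_0^\flat$ has Hilbert-Schmidt norm $O(1)$.

If $|x-y|\leq\Lambda_0$, then by \eqref{eq:mu} Step 2 applies at $\zeta_0$ with $\Lambda=C\Lambda_0\lb\zeta_0\rb$. Insert a smooth partition of unity in $\zeta$ at the scale $\Lambda^{-C}$. On each piece, either $\cA_+$ or both of $\cA_-$ and $\cA_0$ are bounded by $\Lambda^C|\im\zeta|^{-3}$, and \eqref{eq:jump} lets us choose which to use. Stokes' theorem, with an almost analytic extension of the cutoff of order three, bounds each piece by $\Lambda^Ce^{-\zeta_0^2}$. Summing gives $|\mathcal I|\leq C\lb t\rb^C$. This proves the claim.

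\emph{Step 4: summation.} The Galilean transformation
$$q=e^{-2i(nx+2n^2t)}\tilde q(t,x+4nt),\qquad f=e^{-i(nx+2n^2t)\sigma_3}\tilde f(t,x+4nt)$$
shifts $\zeta$ by $n$ and preserves $\|q\|_{L^2}$. Hence
$$|\lb\cG_n(t)g,g'\rb|\leq C\lb t\rb^C\|\lb D+2n\sigma_3\rb^{-1}g\|_{L^2}\|\lb D+2n\sigma_3\rb^{-1}g'\|_{L^2}.$$
By Cauchy-Schwarz in $n$, the operator $\cG^S=\int e^{-n^2/S^2}\cG_n\,dn$ has norm at most $C\lb t\rb^C$ on $L^2$, uniformly in $S$. Its kernel is the integral of $-\pi^{-1}[\cA_+]^\flat\sigma_3$ against $S\lb S\rb^{-1}e^{-\zeta^2/\lb S\rb^2}$. For $g\in C_0^\infty$, the function $\cG^S(t)g$ solves the linearized system.

It remains to let $S\to\infty$ at $t=0$. In this step constants may depend on $q$. On $\im\zeta=S$ we have $m_\pm=O(1/S)$ and $\mu_\pm=e^{\pm i\zeta(x-y)}(1+O(1/S))$. Move the contours to $\im\zeta=\pm S$, using \eqref{eq:jump} and \eqref{eq:neutral} when $x<y$. We find that $\cG^S(0,x,y)$ differs by $O(e^{-2S|x-y|}+1/S)$ from the kernel for $q=0$, which is a Gaussian approximate identity. So $\cG^S(0)g\rightharpoonup g$ in $L^2$. Then $\cG^S(t)g$ converges weakly to the solution with data $g$, and the lemma follows.
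\end{proof}

Let $\cT(q)=-2i\int_0^te^{i(t-t')\partial_x^2}|q|^2q\,dt'$. In the next lemma $L^4=L^4(I\times\R)$.

\begin{lemma}\label{lem:forced}
There is $C_1\geq1$ with the following property. Let $K\geq2$, and let $q,q'\in L^4$ solve
$$q=e^{it\partial_x^2}q_0+f+\cT(q)$$
with data $(q_0,f)$ and $(q_0',f')$. Suppose $\|q_0\|_{L^2},\|q_0'\|_{L^2}\leq K$ and $\|f\|_{L^4},\|f'\|_{L^4}\leq K^{-C_1}$. Then
$$\|q-q'\|_{L^4}\leq K^{C_1}\big(\|q_0-q_0'\|_{L^2}+\|f-f'\|_{L^4}\big).$$
\end{lemma}
\begin{proof}
On subintervals of $I$, the Strichartz estimates map $L^2$ data and $L^{4/3}$ forcing into $L^4\cap L^\infty_tL^2_x$. In particular, solutions in $L^4$ are unique.

Let $q^0$ be the solution with $f=0$. The local theory and conservation of mass give $\|q^0\|_{L^4}\leq K^C$. Split $I$ into at most $K^C$ intervals on which $\|q^0\|_{L^4}$ is small. By scaling and density, Lemma \ref{lem:linearized} bounds the propagator of the linearization at $q^0$ by $K^C$, between any two times in $I$.

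Consider a forcing term in $L^{4/3}$ supported in one of these intervals. The Strichartz estimates control the linearized solution on that interval. The propagator bound controls its $L^2$ norm at all later times. The Strichartz estimates then control its $L^4$ norm on each later interval. Summing, we see that $1-\cT'(q^0)$ has an inverse on $L^4$ of norm at most $K^C$.

The map $\cT$ is cubic and bounded on $L^4$. By the contraction principle, for $\|f\|_{L^4}\leq K^{-C_1}$ the solution $q$ exists and is so close to $q^0$ that $\|(1-\cT'(q))^{-1}\|\leq2K^C$. It is therefore a $C^1$ function of $(q_0,f)$, with derivative at most $K^{C_1}$ on the convex set under consideration.
\end{proof}

\section{Proof of the bilinear estimate}
We prove Theorem \ref{thm:bil}. Let $(z,(y_k))$ be the extension of minimal norm, which depends linearly on $v$. Put $y_{-k}=\bar y_k$, $v_k=P_kT_ky_k$ and $\nu_k=\|y_k\|_{Y_k}$. Each $v_k$ is a $k$-wave, and $\|y_k\|_{X^b}\lesssim|k|^{3\delta-s_*}\nu_k$. By \eqref{eq:inverse}, $v_k=P_kv$ on $I$. We use $z+\sum v_k$ to extend $v$, $u$ and $V_\xi$ to all times.

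A term in the equation for $y_k$ is \emph{negligible} if its $X^{b-1}_k$ norm is at most $k^{-\gamma}c_k$, with $c_k$ as in the theorem. All our estimates are multilinear, and terms independent of $v$ cancel in differences. So the proof also gives the statement on differences.

Outside Sections \ref{sub:low} and \ref{sub:three}, every term contains a factor $\nu_j$ with $j$ within $O(1)$ of $k/2$, $k$ or $2k$, and a further factor of size $\eta+\|v\|$. We suppress these factors, since the summation in $l^2$ is then automatic. For bounded $k$ all such terms are trivially negligible, so there we assume that $k$ is large.

\subsection{Low frequency output}\label{sub:low}
On $I$ we have
$$\cL P_{lo}v=F_{lo}:=P_{lo}D\big(|D|^\alpha\phi-\tfrac12u^2\big).$$
Let $z^\sharp=\psi W(t)z(0)+\cD F_{lo}$, and recall that $z(0)$ has no frequencies in $[-1,1]$. In the term $|D|^\alpha\phi-\frac12\phi^2$ we may insert a time cutoff equal to $1$ on the support of $\psi$. Any part of $P_{lo}(u^2)$ that is bounded in $L^2$ is harmless, because $b_0<1$ and $\theta+\kappa<1$. This covers all products of bounded frequencies.

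The remaining terms are $v_i\bar v_j$ with $|i-j|\leq R$ and $i\sim N$ large. Apply Lemma \ref{lem:waves}(b). The remainder satisfies $\|r\|_{L^2}\lessapprox N^{-1/2}\nu_i\nu_j$. The block $\Pi_{\lambda,L}(Y\bar Y')$ contributes to $\|z^\sharp\|_Z$ at most a constant times
$$N^{6\delta}L^{-7\delta}\rho^{-3}\varpi M^{-\alpha}\Gamma\,\nu_i\nu_j .$$
By Lemma \ref{lem:gamma}, the sum over $(\lambda,L)$ is $O(\nu_i\nu_j)$; on critical pairs we use $L\gtrsim N$. Cauchy-Schwarz gives the bound for $z^\sharp$.

\subsection{The linear terms}
Near $k$ write $p(\xi)=p(k)+p'(k)(\xi-k)+p_k(\xi)$, where $k^{1-\alpha}p_k(k+\cdot)$ is bounded in $C_0^\infty$. Since $p'(k)a_k=k$, on $I$ we have
\begin{equation}\label{eq:yk}
\cL y_k=-\tfrac12A_kD(v^2)-A_k(D-k)(\phi V_k)-\chi_2[p_k(D),\bar e_k]\chi_1V_k-k\chi_2\bar e_k[\chi_1,\phi]V_k .
\end{equation}
By local smoothing, the second and third terms have $L^2$ norm $\lessapprox k^{-\alpha/2}\rho^{-3/2}$. They are negligible.

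The last term has $L^2$ norm $\lessapprox k\rho^{-3/2}$. By \eqref{eq:split} it suffices to test it against $g$ with $\|g\|_{X^b}\leq1$ and frequencies in $[k-4,k+4]$. Let $\phi_r=\phi(\cdot-r)-\phi$. We obtain an average, with a Schwartz weight in $r$, of
$$k\int\phi_r\,\bar e_kV_k(\cdot-r)\,\bar g .$$
By Lemma \ref{lem:waves}(b), $\bar e_kV_k(\cdot-r)$ equals $Y(\cdot-r)$ up to an error of $L^2$ norm $\lessapprox\lb r\rb\rho^2k^{-\alpha/2}\rho^{-3/2}$. As $\|\phi_rg\|_{L^2}\lesssim k^{-\alpha/2}$, this error contributes $\lessapprox\lb r\rb\rho^4\rho^{-3/2}$.

In the main term, the part of $\phi_r$ at frequency $\lambda$ has $L^2_x$ norm $\lesssim|r|\lambda$ and is independent of time. So one of $Y$ and $g$ has $\lb\sigma\rb\gtrsim\lambda k^\alpha$. Put that factor in $L^2$ and the other in $L^\infty_xL^2_t$. This gives $|r|\lambda^{1/2}\rho^2\rho^{-3/2}$, which is summable in $\lambda$. The last term of \eqref{eq:yk} is thus negligible too.

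\subsection{Three waves}\label{sub:three}
We turn to the terms $A_kD(v_iv_j)$, where $|i+j-k|\leq5$. Let $g$ satisfy $\|\lb\sigma\rb^{1-b}\lb\sigma/k^{1+\alpha}\rb^{-\theta}\hat g\|_{L^2}\leq1$. Then $f=k^{-1}DA_k^*g$ is a $k$-wave, and by duality we have to estimate
$$k^{1+s_*}\int v_iv_j\bar f .$$
Let $n\leq N$ be the dyadic sizes of the smallest and the largest of $|i|,|j|,k$. Since $k_0$ is large, $|p(i)+p(j)-p(k)|\gtrsim nN^\alpha$. Let $\Lambda$ be a small multiple of $nN^\alpha$; it is still much larger than $N^\alpha$. Call the part of an $l$-wave with $|\tau-p(l)|\geq\Lambda$ \emph{far}, and the rest \emph{near}. Three near parts contribute zero.

The far part of $g$ has $L^2$ norm $\lessapprox\Lambda^{-1/2}(N/k)^{\alpha\theta}$. Its near part has $X^b$ norm $\lessapprox(N/k)^{\alpha\theta}$. The far part of $v_i$ has $L^2$ norm $\lessapprox|i|^{-s_*}\Lambda^{-1/2}\nu_i$, with an extra factor $(n/N)^{\alpha\theta}$ if $|i|\sim n$.

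Put one far factor in $L^2$, choosing $f$ if it is far. Let $d$ be the difference of the moduli of the other two indices, and assume $d\geq10$. By Lemma \ref{lem:waves}(a) we must sum $\Lambda^{-1/2}(dN^{\alpha-1})^{-1/2}$ against three $l^2$ sequences indexed by $i,j,k$. Cauchy-Schwarz gives the following bounds.
\begin{enumerate}
\item If $n\sim N$, each value of $d$ occurs boundedly often for a fixed far index. The sum is $O(N^{-\alpha}\log N)$.
\item If $n\ll N$ and the far factor has frequency $\sim N$, then $d\sim N$. The sum is $O(N^{-\alpha})$.
\item If $n\ll N$ and the far factor has frequency $\sim n$, then $d\sim n$. The sum is $O(n^{-1/2}N^{1/2-\alpha})$.
\end{enumerate}
Including the weights, and up to a factor $N^{C\eps}$, we get
\begin{align*}
&N^{1-\alpha}n^{-s_*}+N^{3/2-\alpha}n^{-1/2-s_*}(n/N)^{\alpha\theta}&&\text{if }k\sim N,\\
&n^{1/2+s_*}N^{1/2-\alpha-2s_*}(N/n)^{\alpha\theta}&&\text{if }k\sim n.
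\end{align*}
At $n=N$ these three expressions equal $N^{(1-\alpha)/4}$. At $n=1$ they equal $N^{1-\alpha}$, $N^{-(1-\kappa)(\alpha-1)/2}$ and $N^{-\kappa(\alpha-1)/2}$. Since they are powers of $n$, all these contributions are negligible.

If $d<10$, the far index has about twice the modulus of the other two. Then either $f$ is far and $|i-j|<10$, or, up to symmetry, $v_i$ is far and $|j+k|<10$.

\subsection{The remaining terms}
Let $V_k^0=\sum_{|j-k|<10}v_j$. We have shown that, up to negligible terms, the right side of \eqref{eq:yk} is the far part of $-\frac12A_kD(V_{k/2}^2)$ plus $B_k(z,V_{2k})$, where
$$B_k(z,U)=-A_kD\big(zV_k+U\overline{V_k^0}\big).$$
We have also shown that the near part of $U$ contributes negligibly to $B_k$.

Let $\Theta_k$ be the projection to $|\tau-2p(k/2)|\leq Ck^\alpha$, with $C$ large. This region is far, and $|\sigma|\sim k^{1+\alpha}$ there. By \eqref{eq:lin},
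\begin{equation}\label{eq:theta}
\|V_{k/2}^2\|_{L^2}\lesssim k^{2\delta}\rho^{-5/2},\qquad\|(1-\Theta_k)V_{k/2}^2\|_{L^2}\lessapprox k^{-\alpha/10}\rho^{-5/2}.
\end{equation}
So we may replace the first remaining term by $H_k=-\frac12\Theta_kA_kD(V_{k/2}^2)$. It satisfies $\|H_k\|_{X_k^{b-1}}\lesssim k^{2\delta+3\eps}\leq k^{3\delta}$. Moreover,
\begin{equation}\label{eq:DH}
\cD H_k=\psi\,\cL^{-1}H_k-\psi W(t)(\cL^{-1}H_k)(0).
\end{equation}
Bernstein's inequality in $t$ gives $\|\cL^{-1}H_k\|_{L^\infty_tL^2_x}\lessapprox k^{-1/2}\rho^{-3/2}$. Also $\|\cL^{-1}H_k\|_{X^{2/5}}\lessapprox k^{-(1+\alpha)/10}\rho^{-3/2}$. Thus $\cD H_k$ obeys \eqref{eq:fk}, and so does $\cD G$ for every negligible $G$.

Next we claim
\begin{equation}\label{eq:B}
\|B_k\|_{L^2}\lessapprox k\rho^{-3/2},\qquad\|B_k\|_{X_k^{b-1}}\lessapprox1 .
\end{equation}
The first bound follows from $z\in L^\infty$ and Lemma \ref{lem:waves}(a). For the second, by \eqref{eq:split}, we take from now on $\|g\|_{X^b}\leq1$ and $f=k^{-1}DA_k^*g$. Write $V_k\bar f=Y\bar Y'+r$ by Lemma \ref{lem:waves}(b). Since $z\in L^2_xL^\infty_t$, the term with $r$ is negligible. By Lemma \ref{lem:gamma}, the noncritical blocks of $k\int zY\bar Y'$ are negligible, and the critical ones are $\lessapprox\rho^{-3/2}$. For the term with $U$ we use
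\begin{equation}\label{eq:sizes}
\|U^{far}\|_{L^2}\lessapprox k^{-1}\rho^{-1/2},\qquad\|V_kf\|_{L^2}+\|V_k^0f\|_{L^2}\lessapprox\rho^{-1}.
\end{equation}
This proves \eqref{eq:B}.

We now have $\cL y_k=G_k+H_k+B_k$ on $I$, with $G_k$ negligible. Define
$$y_k^\sharp=\psi W(t)y_k(0)+\cD(G_k+H_k+B_k),\qquad U=\sum_{|j-2k|\leq R}P_jT_jy_j^\sharp .$$
Then $\|y_k^\sharp\|_{X^b_k}\lessapprox1$, and $B_k(z,V_{2k})=B_k(z^\sharp,U)$ on $I$. The preceding estimates apply to $z^\sharp$ and $U$ as well. Write $\equiv$ for equality up to $O(k^{-1-\gamma}\rho^{-3/2})$. We shall prove
\begin{align}
\int z^\sharp V_k\bar f&\equiv-\frac{k^{-\alpha}}{1+\alpha}\int\psi|V_k|^2V_k\bar f,\label{eq:mean}\\
\int U\overline{V_k^0}\bar f&\equiv\frac{k^{-\alpha}}{2^{1+\alpha}-2}\int\psi|V_k|^2V_k\bar f.\label{eq:second}
\end{align}
The $L^6$ estimate gives
\begin{equation}\label{eq:cubicL2}
\|k^{1-\alpha}|V_k|^2V_k\|_{L^2}\lessapprox\rho^{-3/2}.
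\end{equation}
Hence \eqref{eq:split}, \eqref{eq:mean} and \eqref{eq:second} show that $B_k(z^\sharp,U)-\beta k^{1-\alpha}A_k(\psi|V_k|^2V_k)$ is negligible. This will finish the proof.

\subsection{The mean flow}
Let $\Pi$ be the projection to the set where $|\xi|$ lies in the critical range and
$$p'(k-10)\leq\tau/\xi\leq p'(k+10).$$
For critical $\lambda$ we have $\lambda p''(k)\gg\rho^{-1/2}$. Consider two functions with modulations at most $\rho^{-1/2}$ and frequencies within $O(1)$ of each other. By the mean value theorem, the part of the product $y\bar y'$ with $|\xi|$ in the critical range is fixed by $\Pi$ if one factor has frequencies in $[k-4,k+4]$. It is annihilated by $\Pi$ if their frequencies are $\sim k$ and at distance at least $20$ from $k$. Larger modulations gain $\rho^{1/20}$ in $L^4$.

By \eqref{eq:varpi}, the critical blocks of $z^\sharp$ have $L^2$ norm $\lessapprox k^{-1}\rho^{-1/2-1/40}$. These facts and the last row of Lemma \ref{lem:gamma} give
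\begin{equation}\label{eq:Pi}
\int z^\sharp V_k\bar f\equiv\int(\Pi z^\sharp)V_k\bar f,\qquad\|(1-\Pi)(V_k\bar f)\|_{L^2}\lesssim k^{-\gamma}\rho^{-1}.
\end{equation}

We have $\cL z^\sharp=\psi F_{lo}+O_{L^2}(1)$, where the error comes from $\psi'$. On the support of $\Pi$,
$$|\sigma|\gtrsim k^\alpha\rho^{21/20},\qquad\xi/\sigma=(1+O(1/k))/p'(k).$$
We claim that
\begin{equation}\label{eq:usq}
\|\Pi(\psi u^2-2\psi|V_k|^2)\|_{L^2}\lesssim k^{-\gamma}\rho^{-5/2}.
\end{equation}
Products of bounded frequencies, and the remainders $r$ of Lemma \ref{lem:waves}(b), contribute $O(1)$. This suffices, since $\rho^{-5/2}=k^{5(\alpha-1)/4}$. The other terms come from $v_i\bar v_j$ with $|i-j|\leq2$ and $|i-k|\geq R-2$. If $i\sim k$, they gain $\rho^{1/20}$ by the observation above. Otherwise Lemma \ref{lem:gamma} applies with $N=i$ and $M\sim k$. It gives the factors
$$k^{-\alpha/2}i^{3(\alpha-1)/2}\quad(i\ll k),\qquad k^{\alpha/2}i^{(\alpha-3)/2}\quad(i\gg k),$$
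both of which are at most $k^{\alpha-3/2}$. Summing by Cauchy-Schwarz proves \eqref{eq:usq}.

It follows that
$$\big\|\Pi z^\sharp+p'(k)^{-1}\Pi(\psi|V_k|^2)\big\|_{L^2}\lesssim k^{-1-\gamma}\rho^{-1/2}.$$
Together with \eqref{eq:sizes} and \eqref{eq:Pi}, this gives \eqref{eq:mean}.

\subsection{The second harmonic}
Only the far part of $U$ matters. By \eqref{eq:sizes}, we need it up to $O_{L^2}(k^{-1-\gamma}\rho^{-1/2})$.

Let $|j-2k|\leq R$. The far part of $\cD G_j$ is such an error. The free solutions in $y_j^\sharp$ and in \eqref{eq:DH}, and also $\cD B_j$, have $X^1$ norm $\lessapprox k\rho^{-3/2}$. Their far parts are therefore $\lessapprox k^{-1}\rho^{1/2}$ in $L^2$. So the far part of $y_j^\sharp$ is $\psi\cL^{-1}H_j$, up to an admissible error.

Up to relative errors $O(1/k)$, the operator $\cL$ acts on $H_j$ as $2p(k)-p(2k)$, and $D$ acts on $V_{j/2}^2$ as $2k$. By \eqref{eq:theta} we may drop $\Theta_j$. Using \eqref{eq:inverse}, we obtain
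$$\int U\overline{V_k^0}\bar f\equiv\frac k{p(2k)-2p(k)}\sum_{|j-2k|\leq R}\int\psi\,P_j(V_{j/2}^2)\,\overline{V_k^0f}.$$
The product $V_k^0f$ has frequencies in $|\xi-2k|\leq13$. Replacing $V_{j/2}$ and $V_k^0$ by $V_k$ changes only products of two waves whose indices differ by at least $10$. By Lemma \ref{lem:waves}(a), such products have the factor $\rho$ in $L^2$ in place of $\rho^{1/2}$. This proves \eqref{eq:second}, and with it Theorem \ref{thm:bil}.\qed

\section{An a priori bound}
\begin{lemma}\label{lem:apriori}
If $\eta$ is small, every smooth solution with $\|u_0\|_{H^{s_0}}\leq\eta$ satisfies $\|v\|\lesssim\eta$ and
\begin{equation}\label{eq:tail}
\sup_{t\in I}\|P_ku(t)\|_{L^2}\lesssim\|\chi_1(D-k)u_0\|_{L^2}+k^{-s_*-\gamma}c_k\qquad(k\geq k_0),
\end{equation}
with $\|(c_k)\|_{l^2}\lesssim\eta$. Two such solutions with the same $\phi$ satisfy
\begin{equation}\label{eq:diff}
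\sup_{t\in I}\|u(t)-u'(t)\|_{H^{s_*-3\delta}}\lesssim\|v-v'\|\lesssim\|u_0-u_0'\|_{H^{s_0}}.
\end{equation}
\end{lemma}
\begin{proof}
Assume first that $\|v\|,\|v'\|\leq\eta^{1/2}$. We treat $v$ and $v-v'$ together. Let $c_k$ denote sequences whose $l^2$ norm is $O(\eta)$ in the first case, and $O(\|u_0-u_0'\|_{H^{s_0}}+\eta^{1/2}\|v-v'\|)$ in the second. For bounded $k$ the bounds below follow at once from \eqref{eq:structure}, so let $k$ be large.

\emph{Step 1: closing the equation.} Write $\bar e_kV_k=Y+\sum_jE_jy_j$ by Lemma \ref{lem:waves}(b), and define $Y'$ likewise for $u'$. Cut $[k-2,k-1]$ and $[k+1,k+2]$ into intervals of length $\sim\rho^{1/2}$. On each side choose one of these intervals, a \emph{gap}, on which each of $Y$, $Y'$ and $Y-Y'$ has at most $C\rho^{1/4}$ times its full $X^b$ norm. Let $J$ be the interval between the midpoints of the two gaps, and put
$$P=1_J(D),\qquad w=PA_kv.$$
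The operator $P$ is bounded on $L^4$ and on $L^{4/3}$, and $A_k=\chi_1\bar e_k+\text{small}$. So $w=PY$ in $L^4(I\times\R)$ and $PA_k(|V_k|^2V_k)=P(|Y|^2Y)$ in $L^{4/3}$, both up to a gain of $\rho^2$.

Now test $P(|Y|^2Y)-|PY|^2PY$ against $g\in X^b$. Terms containing a factor from a gap gain $\rho^{1/4}$ by \eqref{eq:lin}. In every other term, the frequencies of $g$ are separated by $\gtrsim\rho^{1/2}$ from those of some factor. For this pair \eqref{eq:bilstr} gives $\rho^{3/4}$ in place of $\rho^{1/2}$, and we put the other two factors in $L^4$. By \eqref{eq:split} and the $L^6$ estimate, the resulting error is negligible. Hence, on $I$,
$$w=W(t)w(0)+\beta\rho^2\cD(1_I|w|^2w)+\tilde f,\qquad\|\tilde f\|_{X^{2/5}}+\|\tilde f\|_{L^\infty_tL^2_x}\lesssim k^{-\gamma}\rho^{-3/2}c_k .$$

\emph{Step 2: rescaling.} The function $w-\tilde f$ has frequencies in $|\xi-k|\leq6$, and its $L^\infty_tL^2_x$ norm is $\lessapprox\rho^{-3/2}c_k$. On that interval $p$ differs from its quadratic Taylor polynomial at $k$ by $O(k^{\alpha-2})$. We may thus replace $p$ by this polynomial, at the cost of one more Duhamel term with a gain $k^{-\gamma}$. Define $q$ by
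\begin{equation}\label{eq:rescale}
w(t,x)=\Big(\frac2{\beta\rho^2}\Big)^{1/2}e^{i(kx+p(k)t)}\,\bar q\Big(t,\frac{x+p'(k)t}{\sqrt{p''(k)/2}}\Big).
\end{equation}
Here we use $\beta>0$, which holds since $2^{1+\alpha}>3+\alpha$ for $\alpha>1$. Then $\|w(t)\|_{L^2}\sim\rho^{-3/2}\|q(t)\|_{L^2}$ and $\|w\|_{L^4}\sim\rho^{-5/4}\|q\|_{L^4}$. The function $q$ solves the equation of Lemma \ref{lem:forced}, with
$$\|q_0\|_{L^2}\lesssim k^\eps c_k,\qquad\|f\|_{L^4\cap L^\infty_tL^2_x}\lesssim k^{-\gamma}c_k .$$
For small $\eta$ the lemma applies with $K=2k^\eps$. We compare $q$ with $0$ in the first case and with $q'$ in the second. This gives $\|w\|_{L^4(I\times\R)}\lesssim\rho^{-5/4}k^{\delta/3}c_k$, and the same bound for $w-w'$. Since $J\supset[k-1,k+1]$, \eqref{eq:inverse} shows that $P_kv$ equals $e_kP_kw$ up to a small operator applied to $A_kv$. Therefore
\begin{equation}\label{eq:L4}
\|P_kv\|_{L^4(I\times\R)}\lesssim\rho^{-5/4}k^{\delta/3}c_k .
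\end{equation}

Let $q^0$ be the solution of \eqref{eq:nls} with data $q_0$. Lemma \ref{lem:forced} and the Strichartz estimates give
\begin{equation}\label{eq:approx}
\|q-q^0\|_{L^\infty_tL^2_x}\lesssim k^{-\gamma}c_k .
\end{equation}
Since $q^0$ conserves mass, \eqref{eq:tail} follows.

\emph{Step 3: closing the norm.} By \eqref{eq:L4} and the dual of the $L^4$ estimate, the cubic forcing term in \eqref{eq:structure} has $X^{-2/5}$ norm $\lesssim\rho^{-3/2}k^\delta c_k$. At modulations above $k^{1+\alpha}$ we use \eqref{eq:cubicL2} instead. Its $X_k^{b-1}$ norm is thus $\lesssim k^\delta c_k$. The right side of \eqref{eq:structure}, with the free solution multiplied by $\psi$, is then an extension of $A_kv$ with $Y_k$ norm $\lesssim c_k$. Together with the bound for $z^\sharp$, we get $\|v\|\lesssim\eta$ and
$$\|v-v'\|\lesssim\|u_0-u_0'\|_{H^{s_0}}+\eta^{1/2}\|v-v'\|.$$

It remains to remove the assumption $\|v\|\leq\eta^{1/2}$. Consider the data $\phi+\vartheta v(0)$, $0\leq\vartheta\leq1$. We have
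$$\|v\|\lesssim\|v\|_{C^1(I,H^{10})}+\||D|^{-1}P_{lo}v\|_{C^1(I,L^2)}.$$
The last norm is controlled by the equation, because $v_t$ is an $x$-derivative and $v(0)$ has no frequencies in $[-1,1]$. So $\|v\|$ is finite and continuous in $\vartheta$. At $\vartheta=0$ it is $O(\eta)$ by the classical energy estimates. A continuity argument completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
For $\lambda\leq1$, the scaling $u\mapsto\lambda^\alpha u(\lambda^{1+\alpha}t,\lambda x)$ multiplies the $H^{s_0}$ norm of the data by at most $\lambda^{\alpha-1/2+s_0}$, and this exponent is positive. By scaling and the reflection $u(-t,-x)$, it suffices to treat $r=\eta$ on $I$.

Let the smooth data $u_0^n$ converge in $H^s$. Let $u^n$ be their solutions, and $u^{n,K}$ the solutions with data $1_{[-K,K]}(D)u_0^n$, where $K\geq1$. These two data have the same $\phi$. So by \eqref{eq:diff}, $u^{n,K}\to u^n$ in $C(I,H^{s_*-3\delta})$ as $K\to\infty$, uniformly in $n$. For fixed $K$ the truncated data converge in $H^\infty$, and hence so do the $u^{n,K}$. Thus $(u^n)$ is a Cauchy sequence in $C(I,H^{s_*-3\delta})$.

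By \eqref{eq:tail}, the part of $u^n$ with $|\xi|>K$ tends to zero in $C(I,H^s)$ as $K\to\infty$, uniformly in $n$. Hence $(u^n)$ converges in $C(I,H^s)$. As this holds for every such sequence, the solution map has a unique continuous extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonuniform}]
We use the modified scattering solutions of \cite[Section 3]{CCT}. For a small Schwartz function $\omega_0$ there is a solution of \eqref{eq:nls} whose pseudo-conformal transform is asymptotic in $L^2$ to $\omega_0\exp(ic'|\omega_0|^2\log t)$, with a constant $c'\neq0$. Its data depend on $\omega_0$ in a Lipschitz way. Compare $\omega_0\neq0$ with $a\omega_0$ and let $a\to1$. We obtain solutions $Q_n,Q_n'$ of arbitrarily small fixed mass, and times $t_n>0$, such that
$$\|Q_n(0)-Q_n'(0)\|_{L^2}\to0,\qquad\|Q_n(t_n)-Q_n'(t_n)\|_{L^2}\geq c_0>0.$$
By continuity of the flow in $L^2$, we may assume that their data have compactly supported Fourier transforms.

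Fix $n$, let $k$ be large, and put $K=k^{s_*-s}\leq k^\eps$. Let $q^0=K^2Q_n(K^4t,K^2x)$. Define $w_0$ from $q^0(0)$ by \eqref{eq:rescale}, and put $u_0=w_0+\bar w_0$. Define $u_0'$ from $Q_n'$ in the same way. The functions $w_0,w_0'$ have frequencies in $[k-1,k+1]$, so $\phi=0$. Moreover,
$$\|u_0\|_{H^s}\sim\|Q_n(0)\|_{L^2},\qquad\|u_0-u_0'\|_{H^s}\sim\|Q_n(0)-Q_n'(0)\|_{L^2}.$$
Apply \eqref{eq:approx} to both solutions, with the same interval $J$. At the time $t=t_n/K^4$, which is less than $\min(1,T)$ for large $k$, we find
$$\|u(t)-u'(t)\|_{H^s}\gtrsim c_0-O(k^{-\gamma}).$$
Choosing $k$ large for each $n$ proves the theorem.
\end{proof}

\end{document}
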